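\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\title{Finite descent for pseudo-algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\pic}{Pic}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ch}{char}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\fl}{\mathrm{fppf}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
We study fields which have a pseudo-algebraically closed finite extension. Over such a field, the real closures give the only obstruction to zero-cycles of degree one. If the absolute Galois group is a pro-$p$ group, then the field is itself pseudo-algebraically closed or pseudo-real closed. This gives an Artin--Schreier theorem for these fields, in every characteristic.
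\end{abstract}

\maketitle

\section{Introduction}
A field is \emph{pseudo-algebraically closed} (PAC) if every geometrically integral variety over it has a rational point. The notion goes back to Ax \cite{ax}. We call a field \emph{virtually PAC} if one of its finite extensions is PAC. Up to enlarging this extension, these are the fixed fields of finite groups acting on PAC fields. The PAC property always passes to algebraic extensions, and the \emph{descent problem} asks how much of it passes in the other direction. We list some known cases.
\begin{itemize}
\item If the extension is algebraically closed, then the base field is algebraically closed or real closed (Artin--Schreier).
\item If the action of the finite group is existentially closed, then the fixed field is PAC (Hoffmann--Kowalski \cite{HK}, and independently Sj\"ogren \cite{sjo}).
\item In general, a virtually PAC field need not even be large, that is, it may carry a smooth curve with a finite non-empty set of rational points (Srinivasan \cite{sri}).
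\end{itemize}
The last item answers the descent question for large fields from \cite{BF}. We are not aware of any positive result about arbitrary virtually PAC fields beyond the structure of their Galois groups. In this paper, we show that the PAC property does descend once points are replaced by zero-cycles.

\begin{theorem}\label{main}
Let $K$ be a virtually PAC field and $V$ a geometrically integral $K$-variety. If $K$ is formally real, assume that $V$ has a smooth point over every real closure of $K$. Then $V$ has a zero-cycle of degree one, supported on points with separable residue fields.
\end{theorem}

For a smooth $V$, the assumption on the real closures is necessary. Recall that $K$ is \emph{pseudo-real closed} (PRC) if every $V$ satisfying this assumption has a rational point.

\begin{theorem}\label{prop}
Let $K$ be a virtually PAC field whose absolute Galois group is a pro-$p$ group. Then $K$ is PAC, or $K$ is formally real and PRC.
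\end{theorem}

The conclusion of Theorem \ref{prop} fails for general Galois groups, for every non-trivial finite acting group, and even for large $K$ (Proposition \ref{sharp}).

We should say plainly what we do not prove. The most interesting case of the descent problem is that of a finitely generated absolute Galois group. It is tied to the conjecture that infinite fields with such Galois groups are large (\cite{JK}, \cite[Question III]{BF}). We settle this case for zero-cycles, and for rational points when the group is pro-$p$. For rational points and groups involving several primes, it remains open (Question \ref{q}).

The closest earlier results are Srinivasan's example, whose Weil restriction construction we adapt in Section \ref{secact}, and Colliot-Th\'el\`ene's theorem that perfect fields with a pro-$p$ absolute Galois group are large \cite{CT}. Our passage from zero-cycles to points is the same as his. The real case rests on Scheiderer's Hasse principle \cite{sch}.

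The paper is organized as follows. In Section \ref{seccoh}, we compute the cohomology of commutative algebraic groups over virtually PAC fields. In Section \ref{seccyc}, we apply this to Picard schemes of curves and prove both theorems. In Section \ref{secact}, we turn to finite group actions, show that the results are sharp, and state a question.

\section{Cohomology of virtually PAC fields}\label{seccoh}
A \emph{variety} is always geometrically integral. A field is \emph{real} if it is formally real, and \emph{non-real} otherwise. We write $\gal(K)$ for the absolute Galois group of $K$ and $\cd(K)$ for its cohomological dimension. For a smooth commutative $K$-group $A$, the group $H^i(K,A)$ is the Galois cohomology of $A(K^{\sep})$. It agrees with the fppf cohomology of $A$.

We use three standard facts. Algebraic extensions of PAC fields are PAC \cite[Corollary 11.2.5]{FJ}. A PAC field has cohomological dimension at most one \cite[Theorem 11.6.2]{FJ}. A PAC field has trivial Brauer group, since Severi--Brauer varieties over it have points. Note that the first fact makes every algebraic extension of a virtually PAC field virtually PAC.

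\begin{lemma}\label{sepext}
A virtually PAC field $K$ has a finite separable extension which is PAC.
\end{lemma}
\begin{proof}
Let $K\subseteq M$ be finite with $M$ PAC, and let $L$ be the separable closure of $K$ in $M$. If $L\neq M$, then $M\subseteq L^{1/q}$ for a power $q$ of the characteristic. The field $L^{1/q}$ is algebraic over $M$, so it is PAC. It is also isomorphic to $L$.
\end{proof}

\subsection{The non-real case}
In this subsection, $K$ is a non-real virtually PAC field and $L$ is an extension as in Lemma \ref{sepext}.

\begin{lemma}\label{dim1}
We have $\cd(K)\leqslant 1$, and $\br(F)=0$ for every finite separable extension $F$ of $K$.
\end{lemma}
\begin{proof}
By the Artin--Schreier theorem, $\gal(K)$ is torsion-free. By Serre's theorem \cite{ser}, a torsion-free profinite group has the same cohomological dimension as each of its open subgroups. Hence $\cd(K)=\cd(L)\leqslant 1$.

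For a prime $\ell\neq\ch(K)$, we get $\br(F)[\ell]=H^2(F,\mu_\ell)=0$. Assume that $\ch(K)=p>0$ and put $M=(K^{\sep})^*$. The $p$-th power map is injective on $M$, and $H^2(F,M/M^p)=0$ because $M/M^p$ is a torsion module. Therefore $\br(F)=H^2(F,M)$ is $p$-divisible. On the other hand $\br(LF)=0$, so $\br(F)$ is killed by $[LF:F]$. A $p$-divisible $p$-group of finite exponent is trivial.
\end{proof}

The next lemma is needed only for imperfect fields.

\begin{lemma}\label{finite}
Assume that $\ch(K)=p>0$. If $N$ is a finite commutative $K$-group scheme killed by $p$, then $H^2_{\fl}(K,N)=0$.
\end{lemma}
\begin{proof}
The group $N$ is an extension of a unipotent group by a group of multiplicative type. A finite commutative unipotent group is an extension of an \'etale group by an infinitesimal one, and the latter is a successive extension of copies of $\alpha_p$ (see \cite[Chapter IV]{DG}). It is enough to treat these three kinds of groups.

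For \'etale groups, we use $\cd(K)\leqslant 1$. For $\alpha_p$, we use its presentation as the kernel of the Frobenius map of $\mathbb{G}_{\mathrm a}$. Suppose that $N$ is of multiplicative type. There is a finite separable extension $K\subseteq F$ of degree prime to $p$ such that $\gal(F)$ acts on the characters of $N$ through a $p$-group. Then $N_F$ is a successive extension of copies of $\mu_p$. We have $H^2_{\fl}(F,\mu_p)=\br(F)[p]=0$, so $H^2_{\fl}(F,N)=0$. Restriction and corestriction show that $H^2_{\fl}(K,N)$ is killed by $[F:K]$. It is also killed by $p$, so it vanishes.
\end{proof}

\begin{lemma}\label{h2}
If $A$ is a smooth connected commutative algebraic $K$-group, then $H^2(K,A)=0$.
\end{lemma}
\begin{proof}
The group $H^2(K,A)$ is torsion. For a prime $\ell\neq\ch(K)$, multiplication by $\ell$ on $A$ is an \'etale isogeny. Hence $H^2(K,A)[\ell]$ is a quotient of $H^2(K,A[\ell])=0$.

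Assume that $\ch(K)=p>0$. The images $p^nA$ are smooth connected subgroups of $A$, so they stabilize at some $S=p^nA$. Since $S$ is smooth, the sequence
$$0\to S\to A\to A/S\to 0$$
is exact on $K^{\sep}$-points. The module $(A/S)(K^{\sep})$ is killed by $p^n$, so $H^2(K,A/S)=0$. Multiplication by $p$ on $S$ is surjective, hence an isogeny. Thus $H^2(K,S)[p]$ is a quotient of $H^2_{\fl}(K,S[p])$, which is trivial by Lemma \ref{finite}. The first paragraph applies to $S$ as well, so $H^2(K,S)=0$ and the lemma follows.
\end{proof}

\begin{prop}\label{h1}
If $A$ is a smooth connected commutative algebraic $K$-group, then $H^1(K,A)=0$.
\end{prop}
\begin{proof}
Let $n=[L:K]$, and let $N$ be the kernel of the trace map from the Weil restriction $\res_{L/K}A_L$ to $A$. Over $K^{\sep}$, this map becomes the sum $A^n\to A$. Hence $N$ is a form of $A^{n-1}$, so it is smooth and connected, and
\begin{equation}\label{trace}
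0\to N\to \res_{L/K}A_L\to A\to 0
\end{equation}
is exact on $K^{\sep}$-points. By Shapiro's lemma, we get an exact sequence
$$H^1(L,A)\to H^1(K,A)\to H^2(K,N).$$
A torsor under $A_L$ is an $L$-variety, so it has an $L$-point and the left term is trivial. The right term is trivial by Lemma \ref{h2}.
\end{proof}

\subsection{The real case}
Let now $K$ be real and virtually PAC. For an ordering $P$ of $K$, we denote the real closure by $K_P$. The field $F=K(\sqrt{-1})$ is non-real and virtually PAC, so $\cd(F)\leqslant 1$ by Lemma \ref{dim1}. We can therefore use the following result.

\begin{theorem}[{Scheiderer \cite[Section 3]{sch}}]\label{scheid}
Let $K$ be a field of characteristic zero with $\cd(K(\sqrt{-1}))\leqslant 1$, and let $M$ be a discrete torsion $\gal(K)$-module. Then the map $H^2(K,M)\to\prod_PH^2(K_P,M)$ is injective.
\end{theorem}

The conclusion extends to divisible modules $M$. Indeed, the quotient of such a module by its torsion part $M_{\mathrm{tor}}$ is a $\Qq$-vector space, so $H^2(-,M_{\mathrm{tor}})\cong H^2(-,M)$.

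\begin{prop}\label{real}
The map $\br(K)\to\prod_P\br(K_P)$ is injective. For every abelian variety $A$ over $K$, the map $H^1(K,A)\to\prod_PH^1(K_P,A)$ is injective.
\end{prop}
\begin{proof}
For the first statement, we take $M=(K^{\alg})^*$. For the second one, we use the sequence \eqref{trace} for the extension $K\subseteq F$. Its kernel $N$ is an abelian variety. By Proposition \ref{h1}, we have $H^1(F,A)=0$, so the connecting map
$$\delta:H^1(K,A)\to H^2(K,N)$$
is injective. If $\xi\in H^1(K,A)$ vanishes over each $K_P$, then so does $\delta(\xi)$. Since $N(K^{\alg})$ is divisible, we get $\delta(\xi)=0$, hence $\xi=0$.
\end{proof}

\section{Zero-cycles and rational points}\label{seccyc}
In this section, $K$ is a virtually PAC field. In particular, $K$ is infinite. We start with curves.

\begin{prop}\label{curve}
Let $C$ be a projective curve over $K$. If $K$ is real, assume that $C$ is smooth and that $C(K_P)\neq\emptyset$ for each ordering $P$. Then $C$ has a line bundle of degree one.
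\end{prop}
\begin{proof}
The degree zero part $J$ of the Picard scheme $\pic_{C/K}$ is a smooth connected commutative algebraic group, and the degree one part $J^1$ is a torsor under $J$ (see \cite[Chapters 8 and 9]{BLR}). This holds for singular $C$ too, which matters when $K$ is imperfect.

If $K$ is non-real, then $J^1(K)\neq\emptyset$ by Proposition \ref{h1}. If $K$ is real, then $J$ is an abelian variety and $J^1$ has a point over each $K_P$. Hence $J^1(K)\neq\emptyset$ by Proposition \ref{real}.

We fix $x\in J^1(K)$. There is an exact sequence
$$\pic(C)\to\pic_{C/K}(K)\to\br(K),$$
which is compatible with field extensions. Its last map is zero over any field where $C$ has a rational point \cite[Section 8.1]{BLR}. The image of $x$ in $\br(K)$ is therefore trivial, by Lemma \ref{dim1} in the non-real case and by Proposition \ref{real} in the real case. So $x$ comes from a line bundle on $C$.
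\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $\dim V\geqslant 1$ and replace $V$ by a smooth affine dense open subset. In the real case this preserves the assumption, since a variety with a smooth point over a real closed field has a Zariski dense set of points. We first find a curve $C$ as in Proposition \ref{curve} and a dense open $U\subseteq C$ which is a subvariety of $V$.

If $K$ is non-real, then Bertini's theorem provides a geometrically integral curve $U\subseteq V$, and we let $C$ be its projective closure.

Assume that $K$ is real, and let $X$ be a smooth projective compactification of $V$. For a closed point $z\in V$, the set of orderings $P$ such that $K(z)$ embeds in $K_P$ over $K$ is open in the space of orderings. These sets cover that space, which is compact. Hence finitely many points $z_1,\ldots,z_r$ suffice. By \cite{AK}, there is a smooth curve $C\subseteq X$ through these points which is cut out by ample divisors. Such a curve is geometrically connected and has a point over each $K_P$. We put $U=C\cap V$.

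In both cases, we shrink $U$ so that it is smooth. Let $\mathcal{L}$ be a line bundle of degree one on $C$. It is ample, so $\mathcal{L}^m$ and $\mathcal{L}^{m+1}$ are very ample for large $m$. Since $K$ is infinite, each of them has a section whose zero scheme is \'etale over $K$ and contained in $U$, again by Bertini's theorem. We get finite \'etale subschemes of $V$ of degrees $m$ and $m+1$. Their difference is the required zero-cycle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prop}]
Let $V$ be as in Theorem \ref{main}. Then $V$ has a closed point whose residue field is separable of degree prime to $p$. Since $\gal(K)$ is a pro-$p$ group, this point is rational.
\end{proof}

\begin{cor}\label{sylow}
Let $K$ be virtually PAC and non-real. Then the fixed field in $K^{\sep}$ of each Sylow subgroup of $\gal(K)$ is PAC.
\end{cor}
\begin{proof}
Such a field is virtually PAC and non-real, so Theorem \ref{prop} applies.
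\end{proof}

The next consequence is the property $C_1^0$ of Kato and Kuzumaki.

\begin{cor}
Let $K$ be virtually PAC, non-real and of characteristic zero. Then every hypersurface of degree $d\leqslant n$ in $\mathbb{P}^n_K$ has a zero-cycle of degree one.
\end{cor}
\begin{proof}
By Koll\'ar's theorem \cite{kol}, such a hypersurface contains a geometrically integral subvariety. We apply Theorem \ref{main} to it.
\end{proof}

\section{Finite group actions}\label{secact}
\subsection{Existentially closed actions}
Let a finite group $G$ act faithfully on a perfect field $L$, and put $K=L^G$. By \cite[Section 3.3]{HK}, the action is existentially closed if and only if $K$ is PAC and $\gal(K)\to G$ is a \emph{Frattini cover}, that is, no proper closed subgroup of $\gal(K)$ maps onto $G$. For $p$-groups, the condition on the fixed field can be moved to $L$.

\begin{cor}
Assume that $G$ is a $p$-group. The following are equivalent.
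\begin{enumerate}
\item The action of $G$ on $L$ is existentially closed.
\item The field $L$ is PAC, the field $K$ is non-real, and $\gal(K)\to G$ is a Frattini cover.
\end{enumerate}
\end{cor}
\begin{proof}
PAC fields are non-real and their algebraic extensions are PAC, so (1) implies (2). Assume (2). A Sylow $p$-subgroup of $\gal(K)$ maps onto $G$, so it is the whole of $\gal(K)$. By Theorem \ref{prop}, $K$ is PAC.
\end{proof}

\subsection{Failure of descent for rational points}
The construction below follows the idea of \cite{sri}. We include it to cover all finite groups, as well as large fixed fields.

\begin{lemma}\label{weil}
Let $F\subseteq F'$ be a non-trivial finite Galois extension of fields of characteristic zero. Let $V$ be an affine $F'$-variety and $W=\res_{F'/F}V$. If $C$ is a smooth projective $F$-curve of genus at least two, then $C(F(W))=C(F)$.
\end{lemma}
\begin{proof}
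Let $\varphi:W\dashrightarrow C$ be a rational map. Over $F^{\alg}$, the variety $W$ is the product of the conjugates $V_g$ of $V$, for $g\in\gal(F'/F)$. Suppose that $\varphi$ depends on the factor $V_g$, and let $\Omega$ be an algebraic closure of the function field of the product of the other factors. Then $\varphi$ gives a dominant map $V_g\dashrightarrow C$ over $\Omega$. By the de Franchis--Severi theorem, there are only finitely many such maps. They are permuted by $\mathrm{Aut}(\Omega/F^{\alg})$, so each of them is defined over $F^{\alg}$. Hence $\varphi$ depends on no other factor.

The group $\gal(F)$ fixes $\varphi$ and permutes the factors transitively. There are at least two factors, so $\varphi$ depends on none of them and is constant.
\end{proof}

\begin{prop}\label{sharp}
Let $G$ be a non-trivial finite group. There are faithful actions of $G$ on PAC fields $L_1,L_2$ of characteristic zero, with non-real fixed fields $K_1,K_2$, such that:
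\begin{enumerate}
\item $K_1$ is not large;
\item $K_2$ is large, but not PAC.
\end{enumerate}
\end{prop}
\begin{proof}
Let $k=\Qq(\sqrt{-1})$. We let $G$ permute the variables of $L_0=k(x_g\mid g\in G)$ and put $K_0=L_0^G$. For $f=(x^3-x)^2-1$, we consider the smooth projective curves of genus two
$$C_1:\ y^2=f(x),\qquad C_2:\ y^2=3f(x).$$
The set $C_1(k)$ contains the points at infinity, and it is finite by Faltings' theorem. The prime $3$ is inert in $k$ and $f$ has no root in $\mathbb{F}_9$. Hence $3f(x)$ has odd $3$-adic valuation for all $x\in k$. Since $3$ is not a square in $k$, we get $C_2(k)=\emptyset$. The field $L_0$ is purely transcendental over $k$, so $C_j(K_0)=C_j(k)$ for $j=1,2$.

We build a countable tower of regular extensions $F$ of $K_0$. At each stage, $F'=F\otimes_{K_0}L_0$ is a Galois extension of $F$ with group $G$. A step consists of choosing an affine $F'$-variety $V$ and replacing $F$ by the function field of $\res_{F'/F}V$. This gives $V$ a point and, by Lemma \ref{weil}, adds no points to $C_j$. We arrange that each variety which appears is treated at some later stage. Let $K_1$ be the union of the tower. Then $L_1=K_1\otimes_{K_0}L_0$ is PAC, and $C_1(K_1)=C_1(k)$ is finite and non-empty.

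For $K_2$, we also allow steps which replace $F$ by $F(Z)$, where $Z$ is a smooth $F$-curve with an $F$-point. We treat each such curve infinitely often. A rational map $Z\dashrightarrow C_2$ is defined at that point, so these steps preserve the condition $C_2(F)=\emptyset$. The union $K_2$ is large, $L_2=K_2\otimes_{K_0}L_0$ is PAC, and $C_2(K_2)=\emptyset$.
\end{proof}

\begin{remark}
By Theorem \ref{main}, every variety over $K_1$ or $K_2$ has a zero-cycle of degree one. This applies to $C_2$, although the construction was designed to keep that curve free of points.
\end{remark}

The construction gives no control over the absolute Galois group, so it says nothing about the following case.

\begin{question}\label{q}
Let $K$ be a non-real virtually PAC field with a finitely generated absolute Galois group. Is $K$ PAC, or at least large? In particular, is a non-real subfield of finite index in a pseudofinite field PAC?
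\end{question}

By Corollary \ref{sylow}, a counterexample would become PAC over the fixed field of every Sylow subgroup. The first case which our method does not reach is $\gal(K)\cong\Zz_2\times\Zz_3$.

\end{document}
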